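\documentclass{llncs}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\grid}{\mathrm{grid}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title{Particle-mesh outline matching, branched transport
and the continuum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
This paper finds the continuum limit of the variational particle-mesh method
of Cotter and Holm for matching outlines in the $H^1$ norm; shows that the
minimal cost at mesh size $h$ is asymptotic to $\pi\alpha^2D^2/\log(1/h)$,
where $\alpha$ is the length scale of the norm; and identifies $D$ as a
branched transport distance, in which an outline travels as a swarm of merging
and splitting landmarks. Limits of discrete minimizers are optimal swarms.
Then it proves that the cost does not collapse for any higher Sobolev order,
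and gives convergence rates for all orders from two upward.
\end{abstract}

\section{Introduction}

Computational Anatomy (CA) measures the difference between two shapes by the
least effort needed to deform one into the other. The idea goes back to D'Arcy
Thompson \cite{Th}. In its modern form \cite{DGM,Tr}, the deformation is the
flow of a velocity field, and the effort is the time integral of a squared
norm of that field. Optimal flows are governed by the EPDiff equation. Holm
and Marsden \cite{HM} showed that the solutions of EPDiff whose momentum lies
on curves arise from a momentum map.

Cotter and Holm \cite{CH} built a numerical method for outline matching on
these singular solutions. In their {\bfi Variational Particle-Mesh} (VPM)
method the velocity lives on a fixed grid and the outline is a set of moving
particles. Outlines are compared as singular densities, as in \cite{GTY}. Their
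computation uses the $H^1$ norm, whose geodesic equation in one dimension is
the Camassa--Holm equation. The conservation laws of VPM were established in
\cite{CH2,Co}, and \cite{Co} also introduced a variant based on currents,
computed with the $H^2$ norm.

These papers leave open what the computed distance means as the mesh is
refined. The convergence theorems we know of in CA, such as \cite{BER,JS,Wi},
concern other schemes and need a norm that controls the velocity gradient
pointwise. In the plane, the $H^1$ norm does not even control the velocity
pointwise. In this paper we determine the limit of the method of \cite{CH},
with its exact rate and constant.

\subsection{Problem \& Approach for the continuum limit}

On a grid of size $h$, a point has $H^1$ {\bfi capacity} close to
$2\pi\alpha^2/\log(1/h)$. Moving a small cluster of particles is therefore
cheap, and the price does not depend on the mass of the cluster. We prove that
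this effect governs the matching problem:
\\$-\,\,$The minimal cost {\bfi tends to zero} like $1/\log(1/h)$, and adding
more particles or time steps does not prevent this;
\\$-\,\,$After rescaling, it converges to the square of a {\bfi branched
transport distance} between the outlines;
\\$-\,\,$The optimal particle paths converge, along subsequences, to a motion
in which {\bfi all moving mass is carried by atoms}; and
\\$-\,\,$The order one is {\bfi critical}: the cost stays positive for every
higher order.
\smallskip

Several ingredients have a history. Cheap motion of sets of small capacity
underlies the vanishing distance theorems of \cite{BBHM,JM1,JM2}. Our
construction borrows from Jerrard and Maor \cite{JM1,JM2} the idea of
squeezing material before transporting it. Those theorems do not apply to the
$H^1$ metric, whose geodesic distance on the diffeomorphism group is positive
\cite{MM}, and they identify no rescaled limit.

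Branched transport goes back to \cite{Xi,MMS}, and the dyadic trees used below
are a standard tool there. The dynamical versions closest to our limit are
\cite{BF,BBS}. In \cite{BBS} an atom of mass $m$ and velocity $v$ costs
$m^a|v|$, with $0<a<1$. Ours costs $|v|^2$. A sum of the latter kind, on the
line and without splitting, is the large deviation rate for coalescing
Brownian motions \cite{DO}. To our knowledge, the emergence of such a cost
from diffeomorphic matching is new.
\smallskip

\noindent{\bfi Outline of the paper.} Section \ref{form:sec} formulates the
discrete and limiting problems and states the results. Section \ref{geom:sec}
develops the geometry of the limiting cost. Section \ref{limit:sec} proves the
limit theorem for the $H^1$ norm, and section \ref{smooth:sec} treats smoother
norms.

\section{Mathematical formulation of particle-mesh matching}\label{form:sec}

\subsection{Discrete cost}

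Let $\Omega=(\mathbb R/2\pi\mathbb Z)^2$, with distance written $|x-y|$. The
template and target are $C^1$ embeddings
$c_0,c_1:\mathbb R/\mathbb Z\to\Omega$. They carry the probability measures
\[
\mu=(c_0)_\#ds,\qquad \eta=(c_1)_\#ds .
\]
Every continuous positive density of unit mass on such a curve takes this form
after reparameterization. Fix $\alpha>0$ and put
$\|f\|_{H^\nu}^2=\int\bar f\cdot(1-\alpha^2\Delta)^\nu f\,dx$. The order is
$\nu=1$ except in Theorem \ref{smooth:thm} and section \ref{smooth:sec}.

We use the discretization of \cite{CH}. The points $x_k$ form a square grid
of spacing $h=2\pi/n_h$, and $\psi_k$ is the tensor product cubic B-spline
centred at $x_k$. For a grid function $u$ and a continuous function $f$, write
\[
I_hu=\sum_ku_k\psi_k,\qquad S_hf=(f(x_k))_k,\qquad
\|u\|_\grid=\|T_hu\|_{H^\nu}.
\]
Here $T_hu$ is the trigonometric interpolant with frequencies in
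$(-n_h/2,n_h/2]^2$, so the grid norm is the one computed by FFT.

A {\bfi control} $u$ is a list of grid velocities $u^1,\dots,u^N$. With
$\Delta t=1/N$, it moves $n_p$ particles by
\begin{equation}\label{euler}
Q^n_\beta=Q^{n-1}_\beta+\Delta t\,I_hu^n(Q^{n-1}_\beta),\qquad
Q^0_\beta=c_0(\beta/n_p),\quad 0\le\beta<n_p .
\end{equation}
Its {\bfi action} is $A(u)=\frac12\Delta t\sum_n\|u^n\|_\grid^2$. Let $\mu_h$
and $\eta_h$ give mass $1/n_p$ to each point $Q^N_\beta$ and $c_1(\beta/n_p)$,
respectively, and put $r_k=\int\psi_k\,d(\mu_h-\eta_h)$. The {\bfi residual} is
\begin{equation}\label{residual}
J(u)=\sum_{k,l}G_{kl}r_kr_l
=\sup_{\|g\|_\grid\le1}\Big(\int I_hg\,d(\mu_h-\eta_h)\Big)^2 .
\end{equation}
The Green's kernel $G$ is the inverse of the matrix of $\|\cdot\|^2_\grid$ on
scalar grid functions.
\smallskip

\noindent{\bfi Problem statement for VPM matching:}\\
Given $\sigma>0$, find the controls that attain
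\[
m_h=\min_u\big(A(u)+\sigma^{-2}J(u)\big).
\]
The minimum exists because the cost is continuous and coercive. A minimizer,
together with the Lagrange multipliers $P^n_\beta$ for (\ref{euler}), is a
critical point of the discrete action of \cite{CH}. It therefore solves the
symplectic VPM equations.

Throughout, $L=\log(1/h)$. For $\nu=1$ we assume that, as $h\to0$,
\begin{equation}\label{refine}
\Delta t+1/n_p=O(L^{-q})\quad\text{for every }q>0 .
\end{equation}
This holds if $\Delta t$ and $1/n_p$ are bounded by any positive power of $h$.

\subsection{Limiting cost}

A {\bfi plan} is a Borel probability measure $\Pi$ on the path space
$C([0,1];\Omega)$. Its marginal at time $t$ is $\Pi_t$. Each control defines a
plan $\Pi^h$, which gives mass $1/n_p$ to each piecewise linear particle
trajectory. Define
\begin{equation}\label{branched}
B(\Pi)=\int\!\!\int_0^1\frac{|\dot\gamma(t)|^2}{\Pi_t(\{\gamma(t)\})}
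\,dt\,d\Pi(\gamma),\qquad
D(\mu,\eta)^2=\inf_{\Pi_0=\mu,\ \Pi_1=\eta}B(\Pi).
\end{equation}
The conventions are $0/0=0$ and $a/0=\infty$ for $a>0$. We set
$B(\Pi)=\infty$ unless $\Pi$-almost every path is in $H^1$.

The denominator cancels the mass. For finitely many moving atoms, $B$ is the
time integral of the {\bfi unweighted} sum of their squared speeds. Two atoms
that merge are charged once. If $B(\Pi)<\infty$, then for almost every
$(t,\gamma)$ either $\dot\gamma(t)=0$ or $\gamma(t)$ is an atom of $\Pi_t$.

\subsection{What the method converges to}

\begin{theorem}\label{main:thm}
Let $\nu=1$, assume (\ref{refine}), and write $D=D(\mu,\eta)$. Then $D$ is
finite, and it is positive if $\mu\ne\eta$. As $h\to0$ the following hold.
\begin{enumerate}
\item[(a)] For every $\sigma>0$,
\[
\log(1/h)\,m_h\longrightarrow\pi\alpha^2D^2 .
\]
\item[(b)] Any controls with $J\to0$ satisfy $\liminf LA\ge\pi\alpha^2D^2$.
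For every $q$ there are controls with $J=O(L^{-q})$ and
$LA\to\pi\alpha^2D^2$.
\item[(c)] The velocities $I_hu$ of minimizers tend to zero in
$L^2(0,1;H^1)$. Their plans $\Pi^h$ are weakly precompact, and every limit
attains the infimum in (\ref{branched}).
\end{enumerate}
\end{theorem}

By (b), the same limit results if one minimizes the action under the
constraint $J\le L^{-q}$. By (c), the optimal velocities do not approach any
nonzero singular solution of EPDiff.

For $\nu\ge2$, a velocity $U\in L^2(0,1;H^\nu)$ has a unique flow
$\varphi_t$. The continuum matching problem then has the value
\[
m=\inf_U\Big(\frac12\int_0^1\|U\|^2_{H^\nu}dt
+\sigma^{-2}\|(\varphi_1)_\#\mu-\eta\|^2_{H^{-\nu}}\Big).
\]

\begin{theorem}\label{smooth:thm}
If $\nu>1$, $\mu\neq\eta$ and $n_p\to\infty$, then $\liminf_{h\to0}m_h>0$.
If $\nu\ge2$, then for small $h$
\[
|m_h-m|\le Ce^{C\kappa}\,(h+\Delta t+1/n_p),\qquad
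\kappa=\begin{cases}1,&\nu>2,\\ \sqrt L,&\nu=2.\end{cases}
\]
\end{theorem}

Positive constants $c,C$ may depend on $c_0,c_1,\alpha,\sigma,\nu$, but not on
$h$, $\Delta t$ or $n_p$. A subscript shows any further dependence.

\section{Outline matching \& branched transport}\label{geom:sec}

\subsection{Finitely many landmarks determine the cost}

For paths $\gamma_1,\dots,\gamma_m$ in $H^1$, put
\[
b(\gamma_1,\dots,\gamma_m)=\sum_{j=1}^m\int_{E_j}|\dot\gamma_j|^2dt,\qquad
E_j=\{t:\gamma_j(t)\ne\gamma_i(t)\text{ for all }i<j\}.
\]
Put $b=\infty$ if some path is not in $H^1$. Two $H^1$ paths have equal
derivatives almost everywhere on the set where they agree. So $b$ integrates
the sum of the squared speeds over the {\it distinct} occupied points. It is
therefore symmetric, it does not decrease when a path is added, and it bounds
each $\int|\dot\gamma_j|^2dt$.

For $0<R\le1$ let
\[
E_j^R=\{t:|\gamma_j(t)-\gamma_i(t)|>3R\text{ for all }i<j\}.
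\]
Suppose $\gamma^l_j\to\gamma_j$ uniformly as $l\to\infty$, with bounded $H^1$
norms. Monotone convergence in $R$ and weak lower semicontinuity in $L^2$ give
\begin{equation}\label{lsc}
b(\gamma_1,\dots,\gamma_m)\le
\sup_R\ \liminf_{l\to\infty}\sum_j\int_{E_j^R}|\dot\gamma_j^l|^2dt .
\end{equation}
For fixed $R$ and large $l$, the sum on the right is at most
$b(\gamma^l_1,\dots,\gamma^l_m)$. Hence $b$ is lower semicontinuous under
uniform convergence.

\begin{lemma}\label{sample:lem}
$B(\Pi)$ is the supremum of $b$ over the finite subsets of $\supp\Pi$. If
$\gamma_1,\gamma_2,\dots$ are independent with law $\Pi$, then
$b(\gamma_1,\dots,\gamma_m)\uparrow B(\Pi)$ almost surely.
\end{lemma}

\begin{proof}
Almost surely the sample is a dense subset of $\supp\Pi$. By monotonicity and
lower semicontinuity, $b(\gamma_1,\dots,\gamma_m)$ then increases to the stated
supremum. If $\Pi$ is not concentrated on $H^1$, both this supremum and
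$B(\Pi)$ are infinite. Otherwise, independence gives
\[
\mathbb E\,b(\gamma_1,\dots,\gamma_m)=\int\!\!\int_0^1|\dot\gamma(t)|^2
\sum_{j=1}^m\big(1-\Pi_t(\{\gamma(t)\})\big)^{j-1}dt\,d\Pi(\gamma).
\]
Let $m\to\infty$ and sum the geometric series. \qed
\end{proof}

\subsection{Moves, trees and the limiting distance}

A {\bfi configuration} is a labelled family $X=(X_i)$ of points of $\Omega$
with finitely many distinct values. In the {\bfi move} $X\to Y$, label $i$
travels at constant speed along a shortest segment from $X_i$ to $Y_i$. We
choose its displacement $v_i$ to depend only on the pair $(X_i,Y_i)$. Labels
with the same pair form a {\bfi group} $g$, and the {\bfi size} of the move is
$(\sum_g|v_g|^2)^{1/2}$. A {\bfi chain} is a succession of moves, and its
length is the sum of their sizes.

Let $\Lambda$ be a Lipschitz constant for both outlines. For $s\in[0,1)$ put
$[s]_k=2^{-k}\lfloor2^ks\rfloor$. For any parameters $s_i$, the move between
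$c_0([s_i]_{k+1})$ and $c_0([s_i]_k)$ has at most $2^{k+1}$ groups. Each is
displaced by at most $\Lambda2^{-k-1}$. Thus this {\bfi dyadic move} satisfies
\begin{equation}\label{dyadic}
\text{size}\le\Lambda\,2^{-(k+1)/2},
\end{equation}
and the same holds on $c_1$. These bounds are summable in $k$.

\begin{proposition}\label{metric:prop}
$D$ is a metric on probability measures, with the value $\infty$ allowed. The
infimum in (\ref{branched}) is attained whenever it is finite. For the two
outlines and every integer $k\ge0$,
\begin{equation}\label{holder}
D(\mu,\eta)\le2^{k/2}\max_s|c_0(s)-c_1(s)|+5\Lambda\,2^{-k/2}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{sample:lem}, every $\gamma\in\supp\Pi$ has
$\int|\dot\gamma|^2dt\le B(\Pi)$. So $D$ dominates the Wasserstein distance
$W_\infty$ and separates measures. Constant paths have zero cost, and time
reversal gives symmetry. Two plans with a common end marginal can be glued
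along it and run for times $\tau$ and $1-\tau$. The result costs
$B_1/\tau+B_2/(1-\tau)$, and optimizing $\tau$ gives the triangle inequality.

The plans of a minimizing sequence are supported in a set
$\{\int|\dot\gamma|^2dt\le C\}$, which is compact by Arzel\`a--Ascoli. A
subsequence therefore converges weakly. Each path in the support of the limit
is a uniform limit of paths in the supports of the subsequence. Lemma
\ref{sample:lem} and the lower semicontinuity of $b$ show that the limit is
optimal.

For (\ref{holder}), let $\gamma_s$ run from $c_0(s)$ to $c_1(s)$ through
\[
\dots,\ c_0([s]_{k+1}),\ c_0([s]_k),\ c_1([s]_k),\ c_1([s]_{k+1}),\ \dots
\]
The middle move has size at most $2^{k/2}\max|c_0-c_1|$, and the others obey
(\ref{dyadic}). The sum $S$ of these bounds is at most the right side of
(\ref{holder}). Give each move a duration proportional to its bound. A move of
size $\ell$ and duration $\tau$ contributes at most $\ell^2/\tau$ to $b$. Hence
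$b\le S^2$ for every finite family of the $\gamma_s$. Apply the second part of
Lemma \ref{sample:lem} to the law of $\gamma_s$, with $s$ uniform. \qed
\end{proof}

\subsection{An example: concentric circles}

Take uniform measures on concentric circles of radii $1$ and $1+\delta$, with
$\delta$ small. Choosing $2^k\approx1/\delta$ in (\ref{holder}) gives
$D\le C\sqrt\delta$.

Conversely, choose at least $c/\delta$ disjoint discs of radius $\delta$
centred on the inner circle. The support of an optimal plan is compact, so it
contains a path starting at each centre. Each of these paths must reach the
boundary of its disc, and paths still inside their own discs occupy distinct
points. Thus $b\ge(c/\delta)\,\delta^2$, and
\[
c\sqrt\delta\le D\le C\sqrt\delta .
\]
The distance is proportional to the {\bfi square root} of the displacement. So
it does not come from a Riemannian metric on smooth outlines.

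\subsection{From optimal plans to finite chains}

The next lemma puts an optimal plan into a form that the grid can follow.

\begin{lemma}\label{chain:lem}
Let $\eps>0$, and let $M$ be a sufficiently large power of two. There are a
permutation $\varsigma$ of $\{0,\dots,M-1\}$ and a chain from $(c_0(i/M))_i$ to
$(c_1(\varsigma(i)/M))_i$ with at most $C_\eps\log M$ moves and length at most
$D+\eps$.
\end{lemma}

\begin{proof}
Fix a large integer $k$. Sample paths $\gamma_1,\dots,\gamma_m$ independently
from an optimal plan, and write $\gamma_j(0)=c_0(a_j)$ and
$\gamma_j(1)=c_1(a_j')$. Both $a_j$ and $a'_j$ are uniform on $[0,1)$. By Lemma
\ref{sample:lem} and the Glivenko--Cantelli theorem, we can fix a power of two
$m$ and a sample with the following properties: $b(\gamma_1,\dots,\gamma_m)\le
D^2$, and the empirical distribution functions of $(a_j)$ and $(a'_j)$ are
within $2^{-k}$ of the identity.

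Let $M\ge\max(m,2^k)$. Assign $M/m$ consecutive labels $i$ to each path, in the
order of increasing $a_j$, and call the assignment $j(i)$. Ordering the labels
by $a'_{j(i)}$ defines $\varsigma$. Then
\[
|a_{j(i)}-i/M|\le2^{-k},\qquad|a'_{j(i)}-\varsigma(i)/M|\le2^{-k}.
\]

{\it The two ends.} Go by dyadic moves from $c_0(i/M)$ to $c_0([i/M]_k)$. Then
move to $c_0([a_{j(i)}]_k)$. This move has at most $3\cdot2^k$ groups, each
displaced by at most $\Lambda2^{-k}$. Refine $a_{j(i)}$ by dyadic moves up to
level $\log_2M$. Finally move to $c_0(a_{j(i)})$, with size at most
$\Lambda M^{-1/2}$. This chain has $O(\log M)$ moves and length at most
$C2^{-k/2}$. The same construction, reversed, joins $c_1(a'_{j(i)})$ to
$c_1(\varsigma(i)/M)$. We take $k$ so large that the two lengths sum to at most
$\eps/2$.

{\it The middle.} Extend the paths by constants outside $[0,1]$. Let $z_{ij}$
be the indicator function of $\{t:\gamma_i(t)=\gamma_j(t)\}$. The move from
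$(\gamma_j(t))_j$ to $(\gamma_j(t+\tau))_j$ has a size $\ell_\tau(t)$ with
\[
\frac{\ell_\tau(t)^2}{\tau^2}\le\sum_j
\Big|\frac1\tau\int_t^{t+\tau}\dot\gamma_j\Big|^2
\prod_{i<j}\big(1-z_{ij}(t)z_{ij}(t+\tau)\big).
\]
Let $\tau\to0$. On $[-1,1]$ the first factor tends to $|\dot\gamma_j|^2$ in
$L^1$. The product is bounded and tends in measure to $\prod_{i<j}(1-z_{ij})$.
So the integral of the right side tends to $b(\gamma_1,\dots,\gamma_m)$.

Now cut $[0,1]$ at the times $t_0+\tau\mathbb Z$. Averaged over
$t_0\in[0,\tau)$, the length of the resulting chain is
\[
\int_{-\tau}^1\frac{\ell_\tau}{\tau}\,dt\le
(1+\tau)^{1/2}\Big(\int_{-\tau}^1\frac{\ell_\tau^2}{\tau^2}\,dt\Big)^{1/2}.
\]
Hence some $\tau$ and $t_0$, independent of $M$, give length at most
$D+\eps/2$. Repeating each path $M/m$ times creates no new groups. Joining the
three chains proves the lemma. \qed
\end{proof}

\section{The continuum limit for the $H^1$ norm}\label{limit:sec}

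\subsection{The capacity of a point on the grid}

\begin{lemma}\label{grid:lem}
Let $u$ be a grid function, $F=I_hu$, and $f\in H^2$.
\begin{enumerate}
\item[(i)] $\|F\|_{H^1}\le\|u\|_\grid$.
\item[(ii)] $\|S_hf\|_\grid\le\|f\|_{H^1}+Ch\|\nabla^2f\|_{L^2}$.
\item[(iii)] If $f$ is affine on the disc $B(x,3h)$, then $I_hS_hf(x)=f(x)$.
\item[(iv)] For $3h\le R\le1$, the mean $F_R$ of $F$ over $B(x,R)$ satisfies
\[
|F(x)-F_R|\le\big(\sqrt{L/2\pi}+C\big)\|\nabla F\|_{L^2(B(x,R))}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $\psi_k$ are nonnegative, sum to one and have integral $h^2$. Jensen's
inequality gives $\int|F|^2\le h^2\sum|u_k|^2=\|T_hu\|^2_{L^2}$. Also
$\partial_1F=\sum h^{-1}(u_{k+e_1}-u_k)\tilde\psi_k$, where the $\tilde\psi_k$
are products of a quadratic and a cubic B-spline. They have the same three
properties. Since $|e^{ih\xi_1}-1|\le h|\xi_1|$, we get
$\|\partial_1F\|_{L^2}\le\|\partial_1T_hu\|_{L^2}$. The same holds for
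$\partial_2$.

(ii) The Fourier coefficient of $T_hS_hf$ at $\xi$ is
$\sum_{l\in\mathbb Z^2}\hat f(\xi+n_hl)$. The terms with $l=0$ form a function
of norm at most $\|f\|_{H^1}$. By Cauchy--Schwarz,
\[
\Big|\sum_{l\ne0}\hat f(\xi+n_hl)\Big|^2\le
Ch^4\sum_{l\ne0}|\xi+n_hl|^4\,|\hat f(\xi+n_hl)|^2 .
\]
Multiply by $1+\alpha^2|\xi|^2\le Ch^{-2}$ and sum over $\xi$.

(iii) Cubic B-splines reproduce affine functions, and $\psi_k$ vanishes outside
$B(x_k,3h)$.

(iv) On each grid cell $F$ is a polynomial of bounded degree. Equivalence of
norms and scaling give
$|F(x)-F_h|\le h\|\nabla F\|_{L^\infty(B(x,h))}
\le C\|\nabla F\|_{L^2(B(x,3h))}$. Next,
\[
\frac{dF_r}{dr}=\frac1{\pi r^3}\int_{B(x,r)}\nabla F(y)\,(y-x)\,dy .
\]
Integrating from $h$ to $R$ and applying Cauchy--Schwarz,
\[
|F_R-F_h|\le\int_{B(x,R)}\frac{|\nabla F(y)|\,|y-x|}{2\pi\max(|y-x|,h)^2}\,dy
\le\Big(\frac{\frac14+\log(R/h)}{2\pi}\Big)^{1/2}\|\nabla F\|_{L^2(B(x,R))}.
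\]
Finally, $\log(R/h)\le L$. \qed
\end{proof}

Fix $0<R\le1$, and let the points $y_j$ be at mutual distance at least $2R$.
Apply (iv) in the disjoint discs $B(y_j,R)$, and bound the mean in each disc by
$(\pi R^2)^{-1/2}\|F\|_{L^2(B(y_j,R))}$. Cauchy--Schwarz and (i) give
\begin{equation}\label{capacity}
\begin{split}
\sum_j|I_hu(y_j)|^2&\le
\Big(\frac{(\sqrt{L/2\pi}+C)^2}{\alpha^2}+\frac1{\pi R^2}\Big)\|u\|^2_\grid\\
&=(1+o(1))\,\frac{L}{2\pi\alpha^2}\,\|u\|_\grid^2 .
\end{split}
\end{equation}

\subsection{Lower bound}

\begin{proposition}\label{lower:prop}
Consider controls with $LA$ bounded and $J\to0$ as $h\to0$. Their plans are
weakly precompact. If $\Pi^h\to\Pi$ along a subsequence, then $\Pi_0=\mu$,
$\Pi_1=\eta$ and, along that subsequence,
\[
\pi\alpha^2B(\Pi)\le\liminf LA .
\]
\end{proposition}

\begin{proof}
By (\ref{capacity}) with a single point, each particle trajectory has
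$\int|\dot\gamma|^2dt\le CLA$. The plans are thus supported in one compact set,
which gives precompactness. Clearly $\Pi_0=\mu$. For smooth $\phi$, the norms
$\|S_h\phi\|_\grid$ are bounded and $I_hS_h\phi\to\phi$ uniformly. So
(\ref{residual}) and $J\to0$ give $\Pi_1=\eta$.

Take $\gamma_1,\dots,\gamma_m\in\supp\Pi$, and particle trajectories
$\gamma_j^h$ converging to them uniformly. Fix $R$. At any time $t$, the points
$\gamma_j(t)$ with $t\in E_j^R$ are more than $3R$ apart. For small $h$, the
corresponding particles are then more than $2R$ apart at the start of the time
step containing $t$. This holds uniformly in $t$, since the trajectories are
equicontinuous. By (\ref{euler}) and (\ref{capacity}),
\[
\sum_j\int_{E_j^R}|\dot\gamma_j^h|^2dt\le(1+o(1))\frac{LA}{\pi\alpha^2}.
\]
Now use (\ref{lsc}) and Lemma \ref{sample:lem}. \qed
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{upper:prop}
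Let $0<\eps<1/2$ and $p\ge5$. For all small $h$ there are controls with
\[
J\le CL^{1-p/2},\qquad
\limsup_{h\to0}LA\le\pi\alpha^2\,\frac{1+\eps}{1-\eps}\,(D+3\eps)^2 .
\]
\end{proposition}

\begin{proof}
We shrink almost all of the template into $M$ small blobs, and carry the blobs
along the chain of Lemma \ref{chain:lem}. Let $M$ be the power of two in
$[L^p,2L^p)$, and set
\[
\theta=M^{-1/4},\qquad r=M^{-6},\qquad d=hM^5,\qquad\rho=hM^2 .
\]
Then $h\ll\rho\ll d\ll r$ as $h\to0$. By (\ref{refine}) we may assume
$n_p\ge M^2$ and $\Delta t\le M^{-4}$.
\smallskip

\noindent{\bfi (I) Avoiding collisions.}
Take the chain of Lemma \ref{chain:lem}, with $K\le C_\eps\log M$ moves. Round
all its points to the lattice $2\pi M^{-2}\mathbb Z^2$ by a fixed rule. Rounding
never splits a group, so it increases each size by at most $CM^{-3/2}$. For
small $h$, the new sizes $\ell_1,\dots,\ell_K$ have sum $\ell\le D+2\eps$.

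We claim that there are offsets $o_i\in B(0,d)$ such that, in every move
$X\to Y$ of this chain, the $M$ points
\begin{equation}\label{centres}
X_i+o_i+t'v_i,\qquad0\le t'\le1,
\end{equation}
stay at mutual distance at least $4\rho$. Choose the offsets independently and
uniformly. For a given move and a given pair $i\ne j$, failure means that
$o_i-o_j$ lies within $4\rho$ of a fixed segment of bounded length in $\Omega$.
This has probability at most $C\rho/d=CM^{-3}$. There are at most $M^2K$ cases
and $K/M\to0$, which proves the claim.

Let $z_i$ be the position (\ref{centres}) of label $i$ at the start of the
chain. It is within $CM^{-2}$ of $c_0(i/M)$.
\smallskip

\noindent{\bfi (II) Forming the blobs.}
Call the arc $c_0([i/M,(i+1-\theta)/M])$ the $i$th {\it core}. Let $H_i$ be the
convex hull of this core and $z_i$. It has diameter at most $C/M$.

Distinct hulls are at least $c\theta/M$ apart. Indeed, on any sufficiently
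short parameter interval, the component of $c_0$ along a suitable unit vector
increases at a rate bounded below. For two cores in such an interval, this
component separates their hulls by $c\theta/M-CM^{-2}$. All other pairs of
cores are a fixed distance apart, because $c_0$ is injective.

For a suitable $w=c\theta/M$, the $2w$-neighbourhoods $N_i$ of the hulls are
therefore convex and disjoint. Choose smooth $\chi_i$, supported in $N_i$ and
equal to one within distance $w$ of $H_i$, with $|\nabla^k\chi_i|\le Cw^{-k}$
for $k\le2$. The field $F_i(y)=-y\,\chi_i(z_i+y)$ has support of area at most
$CM^{-2}$, and
\[
|F_i|\le C/M,\qquad|\nabla F_i|\le C/\theta,\qquad
|\nabla^2F_i|\le CM/\theta^2 .
\]

Let $\lambda(t)$ decrease linearly from $1$ to $\rho$ on $[0,\tau_0]$, where
$\tau_0=\Delta t\lfloor\eps/\Delta t\rfloor$. At each time step in this interval
take $u^n=S_hf$, where
\[
f(x)=|\dot\lambda|\sum_iF_i\Big(\frac{x-z_i}{\lambda}\Big)
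\]
is evaluated at the start of the step. By convexity, the $i$th term is
supported in $N_i$. Within distance $\lambda w\ge3h$ of the set
$z_i+\lambda(H_i-z_i)$, we have $f(x)=(\dot\lambda/\lambda)(x-z_i)$. By Lemma
\ref{grid:lem}(iii) and induction on $n$, each particle of the $i$th core obeys
exactly
\[
Q^n_\beta=z_i+\lambda(n\Delta t)\,(Q^0_\beta-z_i).
\]
Lemma \ref{grid:lem}(ii) and scaling give
\[
\|u^n\|^2_\grid\le
C\dot\lambda^2\big(\theta^{-2}M^{-1}+h^2\lambda^{-2}M\theta^{-4}\big)
\le C\dot\lambda^2M^{-1/2}.
\]
The action of this stage is at most $C_\eps M^{-1/2}=o(1/L)$.

At time $\tau_0$ the particles of the $i$th core form a {\it blob} within
$C\rho/M$ of its {\it centre} $z_i$. The blob and its $3h$-neighbourhood lie in
$B(z_i,\rho)$. Particles outside the cores follow (\ref{euler}), and we do not
track them.
\smallskip

\noindent{\bfi (III) Carrying the blobs.}
Give move $k$ the duration $\tau_k$ obtained by rounding
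\[
(1-\eps)\,\frac{\ell_k+\eps/K}{\ell+\eps}
\]
down to a multiple of $\Delta t$. Then $\tau_k\ge c_\eps/K$, and
\begin{equation}\label{times}
\sum_{k=0}^K\tau_k\le1,\qquad
\sum_{k=1}^K\frac{\ell_k^2}{\tau_k}\le(1+o(1))\frac{(\ell+\eps)^2}{1-\eps}.
\end{equation}
We set $u^n=0$ after the last move.

At each step of move $k$ we take $u^n=S_hf$, where $f=v_i/\tau_k$ within
distance $\rho$ of the centre of blob $i$, for every $i$. By Lemma
\ref{grid:lem}(iii), each blob then translates rigidly, and its centre follows
(\ref{centres}). Write $Z_g=X_g+t'v_g$ for the position of group $g$ at the
start of the step, without offsets. Call the step {\it good} if the $Z_g$ are at
mutual distance at least $r$, and {\it bad} otherwise.

For good steps, fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on
$(-\infty,0]$, $\chi=0$ on $[1,\infty)$ and $\int\chi'^2\le1+\eps$. Put
$L'=\log(r/4d)=(1-o(1))L$ and
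\[
f(x)=\frac1{\tau_k}\sum_gv_g\,
\chi\Big(\frac1{L'}\log\frac{|x-Z_g|}{2d}\Big).
\]
The terms are supported in the nonoverlapping discs $B(Z_g,r/2)$. Each is
constant on $B(Z_g,2d)$, which contains the $\rho$-discs of all blobs in its
group. In polar coordinates,
\[
\|f\|^2_{H^1}\le\frac{\ell_k^2}{\tau_k^2}
\Big(\frac{2\pi\alpha^2(1+\eps)}{L'}+r^2\Big),\qquad
h^2\|\nabla^2f\|^2_{L^2}\le C_\eps\frac{\ell_k^2}{\tau_k^2}\,\frac{h^2}{d^2}.
\]
Both $r^2$ and $h^2/d^2$ are $o(1/L)$. By Lemma \ref{grid:lem}(ii), the good
steps have total action at most
\begin{equation}\label{good}
(1+o(1))\,(1+\eps)\,\frac{\pi\alpha^2}{L}\sum_{k=1}^K\frac{\ell_k^2}{\tau_k}.
\end{equation}

In a bad step, give each blob its own cutoff. Use a fixed bump function, scaled
to equal one within $\rho$ of the centre and to vanish beyond $2\rho$. By (I)
the supports do not overlap. Lemma \ref{grid:lem}(ii) and scaling give
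$\|u^n\|_\grid^2\le CM/\tau_k^2$.

Bad steps are rare. If two distinct groups have equal displacements, they stay
at least one lattice spacing apart, and this exceeds $r$. If their displacements
differ, they differ by at least $2\pi M^{-2}$. The two groups are then within $r$
of each other only for $t'$ in a bounded number of intervals, each of length at
most $CrM^2$. So the fraction of bad steps in move $k$ is at most
\[
CM^2\big(rM^2+\Delta t/\tau_k\big)\le C_\eps KM^{-2}.
\]
The bad steps of all the moves thus have action at most
$C_\eps K^3/M=o(1/L)$. Together with (II), (\ref{times}) and (\ref{good}), this
proves the bound on $A$.
\smallskip

\noindent{\bfi (IV) The residual.}
Put $y_j=c_1(j/M)$, and choose $R=C/M$ with $C$ large enough. Then
$B(y_{\varsigma(i)},R)$ contains the final position of blob $i$. Also $B(y_j,R)$
contains the target particles with parameters in $[j/M,(j+1)/M)$.

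Let $F=I_hg$ with $\|g\|_\grid\le1$. By (\ref{capacity}), $|F|\le C\sqrt L$. For
$x\in B(y_j,R)$, apply Lemma \ref{grid:lem}(iv) at $x$ and at $y_j$, and compare
the two means by Poincar\'e's inequality. This gives
\[
|F(x)-F(y_j)|\le C\sqrt L\,\|\nabla F\|_{L^2(B(y_j,2R))}.
\]
The discs $B(y_j,2R)$ have bounded overlap, since $c_1$ is bi-Lipschitz. By
Cauchy--Schwarz, the average of the right side over $j$ is at most
$C\sqrt{L/M}$.

Each blob has mass $(1-\theta)/M+O(1/n_p)$. The untracked particles have total
mass $\theta+O(M/n_p)$. Each target arc has mass $1/M+O(1/n_p)$. Hence both
$\int F\,d\mu_h$ and $\int F\,d\eta_h$ differ from $M^{-1}\sum_jF(y_j)$ by at most
\[
C\sqrt L\,\big(\theta+M/n_p+M^{-1/2}\big)\le C\sqrt L\,M^{-1/4}.
\]
By (\ref{residual}), $J\le CLM^{-1/2}\le CL^{1-p/2}$. \qed
\end{proof}

\subsection{Proof of Theorem \ref{main:thm}}

Proposition \ref{metric:prop} gives the assertions about $D$. For the first half
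of (b), we may assume the lower limit is finite. Apply Proposition
\ref{lower:prop} to a subsequence that attains it.

For the second half, take $p=\max(5,2q+2)$ in Proposition \ref{upper:prop}, and
let $\eps\to0$ sufficiently slowly with $h$. The constant in the bound for $J$
does not depend on $\eps$. So $J=O(L^{-q})$ and $\limsup LA\le\pi\alpha^2D^2$,
and the first half gives convergence.

Taking $q=2$ yields $\limsup Lm_h\le\pi\alpha^2D^2$. Minimizers therefore have
$LA$ bounded and $J\to0$. Their plans are precompact by Proposition
\ref{lower:prop}. Along any subsequence with $\Pi^h\to\Pi$,
\[
\pi\alpha^2D^2\le\pi\alpha^2B(\Pi)\le\liminf Lm_h\le\limsup Lm_h
\le\pi\alpha^2D^2 .
\]
This proves (a) and the optimality of $\Pi$. Finally $A\to0$, so the velocities
tend to zero by Lemma \ref{grid:lem}(i). \qed

\begin{remark}
The collapse does not come from the time stepping. The blobs follow piecewise
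linear paths, and the proof applies equally to
$\dot Q_\beta=I_hu(t)(Q_\beta)$. In that case the flow consists of
diffeomorphisms and the outline remains a closed curve. The blobs stay joined by
threads of vanishing mass, which a comparison of densities does not detect. This
is why the theorem is consistent with the positivity of the $H^1$ distance
between diffeomorphisms \cite{MM}.
\end{remark}

\section{Smoother norms restore convergence}\label{smooth:sec}

\subsection{Proof of Theorem \ref{smooth:thm}}

For $\nu>1$, Sobolev embedding gives
$\|I_hu\|_\infty\le\max_k|u_k|\le C\|u\|_\grid$. Suppose $m_h\to0$ along a
subsequence. The particles of the minimizers then move by $o(1)$, so
$\mu_h\to\mu$. Testing (\ref{residual}) with trigonometric polynomials gives
$\mu_h\to\eta$. Hence $\mu=\eta$, which proves the first assertion.

Now let $\nu\ge2$. Let $P_h$ be the projection onto the frequencies
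$|\xi|_\infty<n_h/2$. Cauchy--Schwarz on Fourier series gives
$\|\nabla P_hf\|_\infty\le C\kappa\|f\|_{H^\nu}$ and
$\|f-P_hf\|_\infty\le Ch\|f\|_{H^\nu}$. Thus
\begin{equation}\label{modulus}
|f(x)-f(y)|\le C\kappa\,\|f\|_{H^\nu}\,(|x-y|+h).
\end{equation}
Taking $h$ comparable to $|x-y|$ gives Osgood's condition, so the continuum
flows are unique.

To a function $f$ associate the grid function $g=S_hP_hf$. To a grid function
$g$ associate $f=\mathrm{Re}\,T_hg$. Neither map increases the norm. In both
cases, by (\ref{modulus}), $\|I_hg-f\|_\infty$ is at most $C\kappa h$ times the
norm of the given function.

Given a velocity $U$, apply the first map to its averages over the time steps
to obtain a control. Given a control, apply the second map to obtain a piecewise
constant $U$. Neither operation increases the action. Comparison with zero
velocity shows that only actions bounded by $C$ need be considered. Put
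\[
w_n=\max\Big(\Delta t\,\|u^n\|_\grid,\
\int_{(n-1)\Delta t}^{n\Delta t}\|U\|_{H^\nu}dt\Big).
\]
Then $\sum w_n\le C$ and $\sum w_n^2\le C\Delta t$.

Let $e_n$ be the supremum of $|\varphi_{n\Delta t}(c_0(s))-Q^n_\beta|$ over all
$\beta$ and $s\in[\beta/n_p,(\beta+1)/n_p)$. Then $e_0\le\Lambda/n_p$. During
step $n$ a continuum trajectory moves by at most $Cw_n$, so (\ref{modulus})
gives
\[
e_n\le e_{n-1}+C\kappa\,w_n\,(e_{n-1}+h+w_n).
\]
The discrete Gronwall inequality yields
$e_N\le Ce^{C\kappa}(h+\Delta t+1/n_p)$.

Finally, apply the same two maps to the test functions in (\ref{residual}) and
in the definition of the $H^{-\nu}$ norm. With (\ref{modulus}), this gives
\[
\big|J^{1/2}-\|(\varphi_1)_\#\mu-\eta\|_{H^{-\nu}}\big|
\le C\kappa\,(e_N+h+1/n_p).
\]
Both terms on the left are bounded, so their squares differ by an amount of the
same order. Each of $m_h$ and $m$ therefore exceeds the other by at most the
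stated error. \qed

\subsection{Summary}

With the $H^1$ norm, the rescaled VPM cost converges to a {\bfi branched
transport cost}, and optimal outlines travel as landmarks that merge and split.
With a norm of order at least two, and $\Delta t+1/n_p=O(h)$, the minimal cost
converges to that of the {\bfi continuum matching problem}. The rate is $O(h)$
above order two and $h^{1-o(1)}$ at order two.

These results concern global minimizers and the density residual of \cite{CH}.
A shooting algorithm may return another critical point. The collapse is also
very slow: the $128\times128$ grid of \cite{CH} has $L\approx3$, so there is no
conflict with the smooth deformation computed there. We have not treated the
current-based residual of \cite{Co}, nor tolerances for $J$ as small as a power
of $h$. For $1<\nu<2$ we have shown that the cost stays positive, but have not
identified its limit.

\begin{thebibliography}{99}

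\bibitem{BBHM} Bauer, M., Bruveris, M., Harms, P., Michor, P.W.: Geodesic
distance for right invariant Sobolev metrics of fractional order on the
diffeomorphism group. arXiv:1105.0327

\bibitem{BER} Berkels, B., Effland, A., Rumpf, M.: Time discrete geodesic paths
in the space of images. arXiv:1503.02001

\bibitem{BF} Bernot, M., Figalli, A.: Synchronized traffic plans and stability
of optima. ESAIM Control Optim. Calc. Var. {\bf 14} (2008)

\bibitem{BBS} Brasco, L., Buttazzo, G., Santambrogio, F.: A Benamou--Brenier
approach to branched transport. arXiv:1004.3358

\bibitem{Co} Cotter, C.J.: The variational particle-mesh method for matching
curves. arXiv:0712.0241

\bibitem{CH} Cotter, C.J., Holm, D.D.: Singular solutions, momentum maps and
computational anatomy. arXiv:nlin/0605020

\bibitem{CH2} Cotter, C.J., Holm, D.D.: Discrete momentum maps for lattice
EPDiff. arXiv:math/0602296

\bibitem{DO} Dorogovtsev, A.A., Ostapenko, O.V.: Large deviations for flows of
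interacting Brownian motions. arXiv:0907.3207

\bibitem{DGM} Dupuis, P., Grenander, U., Miller, M.I.: Variational problems on
flows of diffeomorphisms for image matching. Quart. Appl. Math. {\bf 56} (1998)

\bibitem{GTY} Glaun\`es, J., Trouv\'e, A., Younes, L.: Diffeomorphic matching of
distributions: a new approach for unlabelled point-sets and sub-manifolds
matching. In: Proc. CVPR (2004)

\bibitem{HM} Holm, D.D., Marsden, J.E.: Momentum maps and measure-valued
solutions (peakons, filaments and sheets) for the EPDiff equation.
arXiv:nlin/0312048

\bibitem{JS} Jacobs, H.O., Sommer, S.: Higher-order spatial accuracy in
diffeomorphic image registration. arXiv:1412.7504

\bibitem{JM1} Jerrard, R.L., Maor, C.: Vanishing geodesic distance for
right-invariant Sobolev metrics on diffeomorphism groups. arXiv:1805.01410

\bibitem{JM2} Jerrard, R.L., Maor, C.: Geodesic distance for right-invariant
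metrics on diffeomorphism groups: critical Sobolev exponents. arXiv:1901.04121

\bibitem{MMS} Maddalena, F., Solimini, S., Morel, J.-M.: A variational model of
irrigation patterns. Interfaces Free Bound. {\bf 5} (2003)

\bibitem{MM} Michor, P.W., Mumford, D.: Vanishing geodesic distance on spaces of
submanifolds and diffeomorphisms. arXiv:math/0409303

\bibitem{Th} Thompson, D.W.: On Growth and Form. Cambridge University Press
(1917)

\bibitem{Tr} Trouv\'e, A.: Diffeomorphisms groups and pattern matching in image
analysis. Int. J. Comput. Vision {\bf 28} (1998)

\bibitem{Wi} Wirth, B.: Convergence of spectral discretization for the flow of
diffeomorphisms. arXiv:2410.06788

\bibitem{Xi} Xia, Q.: Optimal paths related to transport problems. Commun.
Contemp. Math. {\bf 5} (2003)

\end{thebibliography}
\end{document}
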